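\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[Homographic Reasoning about Normal Continued Fractions]{Homographic Reasoning about the Maps that Preserve Continued Fraction Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smooth maps that preserve normality of continued fractions. A non-constant $C^3$ function on an interval sends normal numbers to normal numbers if and only if it is a M\"obius map with rational coefficients. This is false for $C^2$ functions. In particular $x\mapsto qx+r$, with $q\ne0$, preserves normality only for rational $q$ and $r$, so Vandehey's question about quadratic irrational coefficients has a negative answer. The proof runs the homographic algorithm of exact real arithmetic on a function that is not homographic, correcting its M\"obius state at every step. It yields a dichotomy. If the partial quotients of $y$ are drawn independently from a finite set, and $f$ has a non-vanishing H\"older derivative, then almost surely $f(y)$ is either normal or the image of $y$ under a rational M\"obius map.
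\end{abstract}

\maketitle

\section*{Introduction}

An algorithm for exact real arithmetic turns one stream of digits into another. One first asks whether its output is infinite and whether it denotes the right number. One can also ask what the algorithm does to the statistics of the digits. For expansions in an integer base, Wall~\cite{Wall} proved that non-constant rational affine maps send normal numbers to normal numbers. For continued fractions, Vandehey~\cite{Van} proved the same for all M\"obius maps with rational coefficients. He asked whether this extends to $x\mapsto qx+r$ when $q$ and $r$ are quadratic irrationals, which are the numbers with eventually periodic expansions. Behind this lies the general problem of finding all the operations that preserve continued fraction normality.

We solve this problem for smooth maps. From now on \emph{normal} refers to continued fractions. We prove the following.
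\begin{enumerate}
\item A non-constant $C^3$ function on an interval preserves normality if and only if it is a rational M\"obius map (Theorem~\ref{thm:class}). There is a $C^2$ diffeomorphism that preserves normality and is not a M\"obius map (Theorem~\ref{thm:C2}).
\item The other smooth maps fail badly. If $f$ is analytic, non-constant and not a rational M\"obius map, then the normal numbers $x$ for which $f(x)$ has bounded partial quotients form a set of Hausdorff dimension one (Theorem~\ref{thm:fail}). Examples are $x+\sqrt5$, $x^2$ and $e^x$.
\item For almost every $y$ with independent bounded partial quotients, the value at $y$ of a $C^{1+\alpha}$ diffeomorphism is either normal or a rational M\"obius image of $y$ (Theorem~\ref{thm:dich}).
\end{enumerate}

We phrase the proof in terms of the homographic algorithm, in the form analysed by Niqui~\cite{Niq}. That algorithm keeps everything it has read and not yet written in one M\"obius map, its \emph{state}. Absorbing an input digit multiplies the state on the right, and emitting an output digit multiplies it on the left. Niqui separates the analysis into three layers: the equations satisfied by the state, productivity, and the link between streams and real numbers. We keep the state, and our argument has three loosely similar layers. For continued fractions, emission does not change the class of the state in $\SL_2(\Z)\backslash\SL_2(\R)$, so a random input drives a random walk on that space. A differentiable function has no exact M\"obius state, but it has an approximate one whose errors decay exponentially. Most of our work goes into showing that these errors do no harm.

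The proofs are ordinary mathematical proofs and have not been machine checked. The substantial results that we import are stated in Section~\ref{sec:prelim}.

\subsection*{Related Work}

The homographic algorithm goes back to Gosper~\cite{Gos} and Raney~\cite{Ran}, and it underlies the arithmetic of Edalat and Potts~\cite{EP}. Vandehey's proof uses the fact that a rational map has only finitely many states. We use his theorem for the positive half of the classification.

In an integer base the corresponding problem is well understood. Rauzy~\cite{Rau} characterised the translations that preserve normality, and there are uncountably many. Random walks on tori were brought to the subject by Dayan, Ganguly and Weiss~\cite{DGW}. Manai~\cite{Man} revisits their argument, which shows that only rational multipliers preserve normality. He also proves that normality preserving $C^2$ maps are affine, and that $C^{1,1}$ is not enough. Our classification is the continued fraction counterpart of his. Here only rational translations survive, and the threshold is one derivative higher. Hochman and Shmerkin~\cite{HS} obtain normality in integer bases for smooth images of many fractal measures, including measures on continued fraction Cantor sets.

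The closest earlier work is that of Simmons and Weiss~\cite{SW}, which strengthened results of Einsiedler, Fishman and Shapira~\cite{EFS}. They use random walks to prove that typical points of self-similar fractals, and of suitable M\"obius fractals, have normal continued fractions. When $f$ is a M\"obius map our dichotomy can be deduced from their work, by conjugating the digits by $f$. Hence so can the affine case in Vandehey's question, although we know of no place where this consequence is drawn. What is new here is the passage to all $C^{1+\alpha}$ maps, for which there is no exact random walk, together with the resulting classification and its sharpness.

Like Simmons and Weiss, we rely on the measure classification of Benoist and Quint~\cite{BQ}. The use of drift away from the cusp and from finite orbits is due to Eskin and Margulis~\cite{EM} and to Benoist and Quint~\cite{BQ,BQ3}. The martingale argument for stationarity is Breiman's~\cite{Bre}.

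\section{Continued Fractions and Random Walks}\label{sec:prelim}

We identify an invertible matrix with its M\"obius map. For an integer $a\ge1$ let $\phi_a=\mat011a$, which is the map $z\mapsto1/(a+z)$. An irrational number $x$ has partial quotients $b_0,b_1,\dots$ and tails $x_k\in(0,1)$, determined by
\[
x=b_0+\phi_{b_1}\cdots\phi_{b_k}(x_k).
\]
It is \emph{normal} if $(x_k)$ is equidistributed for the Gauss measure $d\xi/((1+\xi)\log2)$. For $\gamma\in\GL_2(\Z)$ the numbers $x$ and $\gamma(x)$ have a common tail, so one is normal if and only if the other is. A number with bounded partial quotients is not normal.

A function \emph{preserves normality} if it maps every normal number in its domain to a normal number. A M\"obius map is \emph{rational} if it can be given by an invertible matrix with rational entries.

\begin{thm}[Vandehey~\cite{Van}]\label{thm:van}
Every rational M\"obius map preserves normality.
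\end{thm}

Put $G=\SL_2(\R)$, $\Gamma=\SL_2(\Z)$ and $X=\Gamma\backslash G$. Let $m$ be the $G$-invariant probability measure on $X$. We give $X$ the distance induced by a left invariant Riemannian metric on $G$. Thus $zE$ is close to $z$, uniformly in $z\in X$, when $E$ is close to the identity $I$. For a finitely supported probability $\pi$ on $G$, a measure $\sigma$ on $X$ is \emph{stationary} if $\sigma(A)=\sum_s\pi(s)\sigma(As^{-1})$ for all Borel sets $A$.

\begin{thm}\label{thm:import}
Suppose that the support of $\pi$ generates a Zariski dense subsemigroup of $G$.
\begin{enumerate}
\item \textup{(Furstenberg~\cite{Fur}; for this uniform version see~\cite{EM}.)} For all large $k$, all non-zero row vectors $v\in\R^2$ and all non-zero $Y\in\mathfrak{sl}_2(\R)$,
\begin{equation}\label{eq:expand}
\sum_s\pi^{*k}(s)\log\frac{\|vs\|}{\|v\|}\ge2,
\qquad
\sum_s\pi^{*k}(s)\log\frac{\|s^{-1}Ys\|}{\|Y\|}\ge2 .
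\end{equation}
\item \textup{(Benoist--Quint~\cite{BQ}.)} The only stationary probability measure on $X$ without atoms is $m$.
\end{enumerate}
\end{thm}

We also use the \emph{strong law} for martingales: the averages of a uniformly bounded sequence of martingale differences tend to zero almost surely.

A \emph{digit set} is a finite set $\Phi$ of at least two products $\phi_{a_1}\cdots\phi_{a_l}$, all with the same length $l$. Fix a digit set and a probability $\pi$ that gives each of its elements positive weight. Let $s_1,s_2,\dots$ be independent with law $\pi$, and put
\[
w_n=s_1\cdots s_n,\qquad y=\lim_{n\to\infty}w_n(0),\qquad y_n=w_n^{-1}(y).
\]
The law $\nu$ of $y$ is called a \emph{Bernoulli measure}. It has no atoms, and its support $K\subset(0,1)$ is a Cantor set of numbers with bounded partial quotients. The basic example is $\Phi=\{\phi_1,\phi_2\}$.

Grouping the digits into blocks does not change $\nu$. So we may assume that $l$ is even. Then $\Phi\subset\Gamma$, and every $s\in\Phi$ satisfies $0<s'\le1/4$ on $[0,1]$. Two different digits are hyperbolic matrices without a common fixed point. Indeed, their attracting fixed points are different purely periodic continued fractions in $(0,1)$, and their repelling fixed points are the Galois conjugates of these, which are negative. Hence $\Phi$ generates a Zariski dense subsemigroup. After grouping once more we may also assume that \eqref{eq:expand} holds with $k=1$. We make both assumptions in Sections~\ref{sec:alg}--\ref{sec:rep}.

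\section{The Homographic Algorithm for a Differentiable Map}\label{sec:alg}

\subsection{Absorption and Emission}

To compute $g(y)$ for a M\"obius map $g$, the homographic algorithm maintains a M\"obius map $\mu$ that sends the unread part of the input to the unwritten part of the output. Initially $\mu=g$. Absorbing a digit $s$ replaces $\mu$ by $\mu s$. Emitting a partial quotient $b$ replaces $\mu$ by $\phi_b^{-1}\mu$.

Since $X$ can also be written as $\PGL_2(\Z)\backslash\PGL_2(\R)$, emission does not move the class of $\mu$ in $X$. After $n$ absorptions this class is that of $gw_n$, whatever has been emitted. We therefore follow only the class, and recover the output digits from it in Section~\ref{sec:rep}.

We use the matrices
\[
U(x)=\mat1x01,\qquad L(c)=\mat10c1,\qquad D(\rho)=\mat{\rho^{1/2}}00{\rho^{-1/2}},
\]
which act as $z+x$, $z/(1+cz)$ and $\rho z$. They satisfy $L(c)D(\rho)=D(\rho)L(c\rho)$. The bottom row of $w_n$ is $(q^-,q)$ with $0\le q^-\le q$. Direct multiplication shows that for $\eta\in[0,1]$,
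\begin{equation}\label{eq:factor}
w_n=U(w_n(\eta))\,D(w_n'(\eta))\,L(c)\,U(-\eta),
\qquad c=\frac{q^-}{q+q^-\eta}\in[0,1].
\end{equation}

\subsection{State Equations}

Until Section~\ref{subsec:dich} we fix a function $f\colon[0,1]\to\R$ whose derivative is positive and H\"older continuous with exponent $\alpha\in(0,1]$. Implied constants may depend on $f$ and $\Phi$, but not on $n$ or on the input.

The affine map tangent to $f$ at a point $o$ is
\[
g_o=U(f(o))\,D(f'(o))\,U(-o).
\]
After $n$ absorptions we use the tangent at $o_n=w_n(0)$. The \emph{state} and its class are
\[
M_n=g_{o_n}w_n\in G,\qquad Z_n=\Gamma M_n\in X .
\]
They depend only on $s_1,\dots,s_n$. The next lemma says that the state obeys the usual absorption rule up to a small correction. It also compares the state with the one we would get from the tangent at $y$, which is not known at any finite stage.

\begin{lem}\label{lem:state}
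Let $\lambda=4^{-\alpha}$. There are matrices $E_n,\hat E_n\in G$, both equal to $I+O(\lambda^n)$, such that
\[
M_{n+1}=M_nE_ns_{n+1},\qquad g_yw_n=M_n\hat E_n .
\]
\end{lem}

\begin{proof}
Let $o\in w_n([0,1])$ and $r=w_n'(0)$. Then $|o-o_n|\le r\le4^{-n}$. By \eqref{eq:factor} with $\eta=0$ we have $w_n=AL(c)$, where $A(z)=o_n+rz$ and $c\in[0,1]$. The matrix $A^{-1}g_{o_n}^{-1}g_oA$ is upper triangular with positive diagonal, and it acts as
\[
z\longmapsto\frac{f'(o)}{f'(o_n)}\,z+\frac{f(o)-f(o_n)-f'(o)(o-o_n)}{r\,f'(o_n)} .
\]
The slope is $1+O(r^\alpha)$ and the constant term is $O(r^\alpha)$. Conjugating by $L(c)$ gives
\[
w_n^{-1}g_{o_n}^{-1}g_ow_n=I+O(\lambda^n).
\]
Now take $o=o_{n+1}$ to get $E_n$, and $o=y$ to get $\hat E_n$.
\end{proof}

\section{Productivity and Traps}\label{sec:prod}

Two things can prevent the states from spreading evenly over $X$. They may spend much of their time far out in the cusp, where the output is very close to a rational number and emission is delayed. Or they may stay near a finite set, as they do when $f$ is a rational M\"obius map. We show that the first almost surely does not happen, and that the second forces an exact equation between $f(y)$ and $y$.

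\subsection{Drift Below a Ceiling}

Very close to a finite set, the correction $E_n$ can outweigh the effect of the digit. So we need a drift lemma that assumes nothing above a moving ceiling.

\begin{lem}\label{lem:drift}
Let $(V_n)_{n\ge n_0}$ be a non-negative process adapted to a filtration $(\mathcal F_n)$, with $|V_{n+1}-V_n|\le B$. Let $R\ge0$, and let $C_n\le\infty$ be constants with $\liminf C_n/n>0$. Suppose that
\[
\mathbb E[V_{n+1}-V_n\mid\mathcal F_n]\le-1\qquad\text{whenever }R<V_n<C_n .
\]
Then almost surely either $V_n>R$ for all large $n$, or
\begin{equation}\label{eq:tight}
\lim_{H\to\infty}\ \limsup_{N\to\infty}\ \frac1N\#\{n<N: V_n>H\}=0 .
\end{equation}
If every $C_n$ is infinite, then \eqref{eq:tight} holds almost surely.
\end{lem}

\begin{proof}
Let $W_n=\sum_{n_0\le j<n}(V_{j+1}-\mathbb E[V_{j+1}\mid\mathcal F_j])$. By the strong law, $W_n=o(n)$ almost surely. If every $C_n$ is infinite and $V_n>R$ for all large $n$, then $V_n\le-n+o(n)$, which is impossible. So it suffices to prove \eqref{eq:tight} when $V_n\le R$ infinitely often.

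Suppose that also $V_n\ge C_n$ infinitely often. Then there are arbitrarily large $i<n$ with $V_i\le R$, $V_n\ge C_n$, and $R<V_j<C_j$ for $i<j<n$. For these,
\[
C_n\le V_n\le R+B+W_n-W_{i+1}=o(n),
\]
a contradiction. Hence $V_n<C_n$ for all large $n$.

For an integer $H\ge1$, let $\chi$ be the $C^1$ function that vanishes on $[0,R]$ and whose derivative rises linearly to $1$ on $[R,R+H]$ and then remains $1$. Taylor's formula gives
\[
\mathbb E[\chi(V_{n+1})-\chi(V_n)\mid\mathcal F_n]\le-\chi'(V_n)+\frac{B^2}{2H}
\qquad\text{whenever }V_n<C_n .
\]
The increments of $\chi(V_n)$ are bounded by $B$. Summing, and using the strong law and $\chi\ge0$, we obtain almost surely
\[
\limsup_{N\to\infty}\frac1N\sum_{n<N}\chi'(V_n)\le\frac{B^2}{2H}.
\]
Since $\chi'=1$ on $[R+H,\infty)$, this proves \eqref{eq:tight}.
\end{proof}

We apply the lemma with $\mathcal F_n$ generated by $s_1,\dots,s_n$. The first application is a quantitative form of productivity.

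\begin{lem}\label{lem:cusp}
Almost surely, for every $\varepsilon>0$ there is a compact subset of $X$ that contains $Z_n$ for all $n$ outside a set of upper density at most $\varepsilon$.
\end{lem}

\begin{proof}
Let $v$ be a shortest non-zero vector of the unimodular lattice $\Z^2M_n$, and put $V_n=\max(0,-\log\|v\|)$. The matrices $E_ns_{n+1}$ and their inverses have norm at most $e^B$ for some constant $B$. Hence $|V_{n+1}-V_n|\le B$.

Let $R=B+1$ and suppose that $V_n>R$. Every lattice vector not parallel to $v$ has length at least $1/\|v\|>e^R$. So $vE_ns_{n+1}$ is a shortest non-zero vector of $\Z^2M_{n+1}$, and
\[
V_{n+1}-V_n=-\log\frac{\|vE_ns_{n+1}\|}{\|v\|}=-\log\frac{\|vs_{n+1}\|}{\|v\|}+O(\lambda^n).
\]
By \eqref{eq:expand} the conditional expectation is at most $-1$ for large $n$. Apply Lemma~\ref{lem:drift} with $C_n=\infty$. By Mahler's criterion, the lattices whose non-zero vectors have length at least $e^{-H}$ form a compact subset of $X$.
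\end{proof}

\subsection{Traps}

A \emph{trap} is a non-empty finite set $\mathcal T\subset X$ with $\mathcal Ts=\mathcal T$ for every $s\in\Phi$. We call the input $y$ \emph{exceptional} if $f(y)=h(y)$ for some rational M\"obius map $h$.

\begin{lem}\label{lem:rational}
If $\Gamma g$ belongs to a trap, then $g$ is a rational M\"obius map. In particular there are only countably many traps.
\end{lem}

\begin{proof}
Take two different digits $s$ and $t$. They permute the trap, so $gs^kg^{-1}$ and $gt^kg^{-1}$ lie in $\Gamma$ for some $k\ge1$. The matrices $s^k$ and $t^k$ have no common eigenvector. Hence they generate the algebra of complex $2\times2$ matrices, and over $\Q$ they generate the algebra of rational ones. Conjugation by $g$ is therefore an automorphism of the latter. By the Skolem--Noether theorem, $g$ is a scalar multiple of a rational matrix.
\end{proof}

\begin{lem}\label{lem:trap}
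Let $\mathcal T$ be a trap. Almost surely, either $y$ is exceptional, or for every $\varepsilon>0$ there is an open neighbourhood of $\mathcal T$ that $Z_n$ visits with upper density at most $\varepsilon$.
\end{lem}

\begin{proof}
Choose $\delta_0>0$ so small that $(z,Y)\mapsto z\exp Y$ is an open embedding of $\mathcal T\times\{\|Y\|<2\delta_0\}$ in $X$. Put $\Delta(z\exp Y)=\|Y\|$ for $z\in\mathcal T$ and $\|Y\|<\delta_0$, and put $\Delta=\delta_0$ elsewhere. Choose $\delta_1\in(0,\delta_0)$ so that $\|Y\|\le\delta_1$ implies
\[
\|s^{-1}Ys\|,\ \|sYs^{-1}\|<\delta_0/2\quad(s\in\Phi),
\qquad (\exp Y)([0,1])\subset[-\tfrac12,2].
\]
Throughout the proof $n$ is larger than a suitable constant $n_0$.

Suppose that $Z_n=z_n\exp Y_n$ with $z_n\in\mathcal T$ and $\|Y_n\|\le\delta_1$. Write $s=s_{n+1}$. Lemma~\ref{lem:state} gives $Z_{n+1}=(z_ns)\exp Y_{n+1}$, where $z_ns\in\mathcal T$ and
\begin{equation}\label{eq:local}
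\exp Y_{n+1}=s^{-1}(\exp Y_n)E_ns,
\qquad Y_{n+1}=s^{-1}Y_ns+O(\lambda^n).
\end{equation}
It follows that $\Delta(Z_{n+1})=O(\Delta(Z_n)+\lambda^n)$. This bound also holds when $\Delta(Z_n)>\delta_1$, since $\Delta\le\delta_0$. The same argument applied to $Z_n=Z_{n+1}s^{-1}E_n^{-1}$ gives $\Delta(Z_n)=O(\Delta(Z_{n+1})+\lambda^n)$. Therefore the non-negative process
\[
V_n=\log\frac{\delta_0}{\max(\Delta(Z_n),\lambda^{n/2})}
\]
has bounded increments.

Put $R=\log(\delta_0/\delta_1)$ and $C_n=\log(\delta_0\lambda^{-n/2})$. The condition $R<V_n<C_n$ means that $\lambda^{n/2}<\Delta(Z_n)<\delta_1$. In that case \eqref{eq:local} gives
\[
V_{n+1}-V_n\le-\log\frac{\|s^{-1}Y_ns\|}{\|Y_n\|}+O(\lambda^{n/2}).
\]
By \eqref{eq:expand} the conditional expectation is at most $-1$, so Lemma~\ref{lem:drift} applies. If \eqref{eq:tight} holds, the sets $\{\Delta<\delta\}$ with small $\delta$ are the required neighbourhoods.

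Otherwise $V_n>R$, and hence $\Delta(Z_n)<\delta_1$, for all large $n$. Then \eqref{eq:local} holds for all large $n$. Put $h_n=M_n\exp(-Y_n)w_n^{-1}$. With $s=s_{n+1}$ we have
\[
h_{n+1}=(M_nE_ns)\bigl(s^{-1}E_n^{-1}\exp(-Y_n)s\bigr)\bigl(s^{-1}w_n^{-1}\bigr)=h_n .
\]
So $h_n$ is eventually a constant $h$. As $\Gamma hw_n=z_n\in\mathcal T$, the map $h$ is rational by Lemma~\ref{lem:rational}. Evaluating $M_n=hw_n\exp Y_n$ at $y_n$ gives
\[
g_{o_n}(y)=h\bigl(w_n((\exp Y_n)(y_n))\bigr).
\]
The left side tends to $f(y)$. On $[-\frac12,2]$ the derivative of $w_n$ is at most $4w_n'(0)\le4^{1-n}$, so the argument of $h$ tends to $y$. Hence $f(y)=h(y)$.
\end{proof}

\subsection{Distribution of the States}

\begin{thm}\label{thm:equi}
Almost surely, either $y$ is exceptional, or the sequence $(Z_n,y_n)$ is equidistributed in $X\times K$ for $m\otimes\nu$.
\end{thm}

\begin{proof}
For $F\in C_c(X)$ put $PF(z)=\sum_s\pi(s)F(zs)$. The terms $F(Z_ns_{n+1})-PF(Z_n)$ are bounded martingale differences. By Lemma~\ref{lem:state} and uniform continuity, $F(Z_{n+1})-F(Z_ns_{n+1})\to0$. Hence almost surely
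\[
\frac1N\sum_{n<N}(F-PF)(Z_n)\longrightarrow0 .
\]
Discard a null set so that this holds for a countable dense family of functions $F$, so that Lemma~\ref{lem:cusp} holds, and so that Lemma~\ref{lem:trap} holds for each of the countably many traps. Suppose that $y$ is not exceptional.

Let $\sigma$ be a weak limit point of the empirical measures $\frac1N\sum_{n<N}\delta_{Z_n}$. It is stationary, and by Lemma~\ref{lem:cusp} it is a probability measure. If it has atoms, let $\mathcal T$ be the finite set of atoms of greatest mass. The equation $\sigma(\{z\})=\sum_s\pi(s)\sigma(\{zs^{-1}\})$ shows that $\mathcal Ts^{-1}\subset\mathcal T$ for all $s\in\Phi$. Thus $\mathcal T$ is a trap. But Lemma~\ref{lem:trap} gives $\sigma(\mathcal T)=0$. So $\sigma$ has no atoms, and $\sigma=m$ by Theorem~\ref{thm:import}. This proves that $(Z_n)$ is equidistributed.

Finally let $w$ be a product of $j$ digits. Along each residue class of $n$ modulo $j$, the terms
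\[
F(Z_n)\bigl(\mathbf 1_{w(K)}(y_n)-\nu(w(K))\bigr)
\]
are bounded martingale differences. Their averages therefore tend to zero almost surely. The functions $F\otimes\mathbf 1_{w(K)}$, with $F$ in our countable family, span a dense subspace of $C_0(X\times K)$. The result follows.
\end{proof}

\section{Representation and Correctness}\label{sec:rep}

We now pass from the states to the real number that the algorithm computes, and from there to its digits. Call $x\in\R$ \emph{generic} if for every $F\in C_c(X)$,
\[
\frac1T\int_0^TF\bigl(\Gamma U(x)D(e^{-t})\bigr)\,dt\longrightarrow\int_XF\,dm\qquad(T\to\infty).
\]

\subsection{From States to Digits}

\begin{lem}\label{lem:generic}
If $(Z_n,y_n)$ is equidistributed for $m\otimes\nu$, then $x=f(y)$ is generic.
\end{lem}

\begin{proof}
Define $t_n$ by $e^{-t_n}=f'(y)w_n'(y_n)$. Then
\[
t_{n+1}-t_n=-\log s_{n+1}'(y_{n+1})=\tau(y_n)
\]
for a positive continuous function $\tau$ on $K$. By \eqref{eq:factor} with $\eta=y_n$,
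\[
g_yw_nU(y_n)=U(x)D(e^{-t_n})L(c_n),\qquad c_n\in[0,1].
\]
Put $\hat Z_n=\Gamma g_yw_n$. For $t\ge0$ it follows that
\begin{equation}\label{eq:shadow}
\hat Z_nU(y_n)D(e^{-t})=\Gamma U(x)D(e^{-t_n-t})L(c_ne^{-t}).
\end{equation}

Fix $F\in C_c(X)$ and $\varepsilon>0$. Choose $S>0$ so that $|F(zL(c))-F(z)|\le\varepsilon$ for all $z\in X$ and $|c|\le e^{-S}$. The function
\[
\Psi(z,\eta)=\int_S^{S+\tau(\eta)}F\bigl(zU(\eta)D(e^{-t})\bigr)\,dt
\]
belongs to $C_c(X\times K)$. By \eqref{eq:shadow},
\[
\left|\int_{t_0+S}^{t_N+S}F\bigl(\Gamma U(x)D(e^{-t})\bigr)\,dt-\sum_{n<N}\Psi(\hat Z_n,y_n)\right|\le\varepsilon(t_N-t_0).
\]
By Lemma~\ref{lem:state} the distance between $\hat Z_n$ and $Z_n$ tends to zero. Using the hypothesis and the invariance of $m$, we get
\[
\frac1N\sum_{n<N}\Psi(\hat Z_n,y_n)\longrightarrow\int\tau\,d\nu\int F\,dm,
\qquad \frac{t_N}N\longrightarrow\int\tau\,d\nu .
\]
Since $\varepsilon$ is arbitrary and the gaps $t_{n+1}-t_n$ are bounded, $x$ is generic.
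\end{proof}

The next lemma is known; see~\cite{SW}. We include a proof because it is the step that reads off the emitted digits.

\begin{lem}\label{lem:normal}
Every generic number is normal.
\end{lem}

\begin{proof}
For rational $x$ the orbit $\Gamma U(x)D(e^{-t})$ leaves every compact set. So a generic $x$ is irrational, and we may assume that $x\in(0,1)$. Let $b_k$ be its partial quotients, $x_k$ its tails and $q_k$ the denominators of its convergents. Put
\[
v_k=\phi_{b_1}\cdots\phi_{b_k},\qquad \zeta_k=v_k^{-1}(\infty)=-q_k/q_{k-1},\qquad T_k=-\log|v_k'(x_k)| .
\]
Then $T_k-T_{k-1}=-2\log x_{k-1}\ge2\log b_k$ and $T_{k+2}-T_k\ge2\log2$. Let $\Omega=(0,1)\times(-\infty,-1)$. By~\cite[Theorem~172]{HW}, every $\gamma\in\PGL_2(\Z)$ with $(\gamma^{-1}(x),\gamma^{-1}(\infty))\in\Omega$ is one of the $v_k$.

On each component of $\PGL_2(\R)$ use the coordinates $\xi=M(0)$, $\zeta=M(\infty)$ and $u=\log|M'(0)|$, where these are finite. In them Haar measure is a multiple of $(\xi-\zeta)^{-2}d\xi\,d\zeta\,du$. Take $\psi\in C_c(\Omega)$ and $\beta\in C_c(\R)$ with $\int\beta=1$. Summing $\psi(\xi,\zeta)\beta(u)$ over left translates by $\PGL_2(\Z)$ gives a function $F\in C_c(X)$ with
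\[
F\bigl(\Gamma U(x)D(e^{-t})\bigr)=\sum_{k\ge1}\psi(x_k,\zeta_k)\,\beta(T_k-t).
\]
Integrating over $[0,T]$ and using genericity, we find
\begin{equation}\label{eq:section}
\frac1T\sum_{T_k\le T}\psi(x_k,\zeta_k)\longrightarrow\kappa\iint_\Omega\frac{\psi(\xi,\zeta)}{(\xi-\zeta)^2}\,d\xi\,d\zeta ,
\end{equation}
where $\kappa>0$ does not depend on $\psi$.

If $k\ge3$ and $b_{k-1},b_k,b_{k+1},b_{k+2}$ are all less than $H$, then $(x_k,\zeta_k)$ lies in a compact subset of $\Omega$ that depends only on $H$. Since $T_k-T_{k-1}\ge2\log b_k$, this condition fails for at most $2T/\log H+O(1)$ of the indices with $T_k\le T$. Hence \eqref{eq:section} extends to every $\psi$ that is a continuous function of $\xi\in[0,1]$ alone. Now
\[
\int_{-\infty}^{-1}\frac{d\zeta}{(\xi-\zeta)^2}=\frac1{1+\xi}.
\]
Dividing \eqref{eq:section} by the same relation for $\psi=1$ shows that $(x_k)$ is equidistributed for the Gauss measure.
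\end{proof}

\subsection{The Dichotomy}\label{subsec:dich}

We now drop the standing assumptions on $f$. We say that a function is $C^{1+\alpha}$ if its derivative is locally H\"older continuous with exponent $\alpha>0$.

\begin{thm}\label{thm:dich}
Let $\nu$ be a Bernoulli measure, and let $f$ be a $C^{1+\alpha}$ function on an open interval $J$. For $\nu$-almost every $y\in J$ with $f'(y)\ne0$, exactly one of the following holds.
\begin{enumerate}
\item The number $f(y)$ is normal.
\item There is a rational M\"obius map $h$ with $f(y)=h(y)$.
\end{enumerate}
\end{thm}

\begin{proof}
If both held, then $y=h^{-1}(f(y))$ would be normal by Theorem~\ref{thm:van}. But $y$ has bounded partial quotients.

The set of $y\in K\cap J$ with $f'(y)\ne0$ is covered by countably many sets $w(K)$, where $w$ is a product of digits, $w([0,1])\subset J$, and $f'$ has no zero on $w([0,1])$. On $w(K)$ the measure $\nu$ is a multiple of $w_*\nu$. For a suitable sign, $\pm f\circ w$ has a positive H\"older derivative on $[0,1]$. By Theorem~\ref{thm:equi} and Lemmas~\ref{lem:generic} and~\ref{lem:normal}, this function satisfies (1) or (2) at $\nu$-almost every point. Since $w$ and $z\mapsto-z$ belong to $\GL_2(\Z)$, either alternative passes to $f$ at the corresponding point of $w(K)$.
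\end{proof}

\begin{cor}\label{cor:analytic}
Let $f_1,f_2,\dots$ be non-constant analytic functions on $(0,1)$, none of which is a rational M\"obius map. For $\nu$-almost every $y$, all the numbers $f_i(y)$ are normal.
\end{cor}

\begin{proof}
Each of the countably many equations $f_i'(y)=0$ and $f_i(y)=h(y)$, with $h$ rational, has at most countably many solutions. The measure $\nu$ has no atoms.
\end{proof}

For example, there is a number $y$ whose partial quotients $b_1,b_2,\dots$ are all $1$ or $2$, while $y+\sqrt5$, $\sqrt2\,y$, $e^y$, $\log y$ and all the powers $y^2,y^3,\dots$ are normal.

\section{Final Step: The Maps that Preserve Normality}\label{sec:final}

\subsection{Three Derivatives}

To find a normal number with a non-normal image, we run the algorithm on the inverse function.

\begin{thm}\label{thm:fail}
Let $f$ be a $C^{1+\alpha}$ function on an open interval $J$, with $f'\ne0$. Suppose that for each rational M\"obius map $h$ the equation $f(x)=h(x)$ has at most countably many solutions. Then there is a normal $x\in J$ such that all but finitely many partial quotients of $f(x)$ are $1$ or $2$. Moreover, the set of normal $x\in J$ for which $f(x)$ has bounded partial quotients has Hausdorff dimension one.
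\end{thm}

\begin{proof}
Choose $\gamma=U(b_0)\phi_{b_1}\cdots\phi_{b_k}$ with $\gamma([0,1])\subset f(J)$, and put $\tilde f=f^{-1}\circ\gamma$. This function is $C^{1+\alpha}$ near $[0,1]$ and its derivative does not vanish. If $\tilde f(y)=h(y)$, then $x=\tilde f(y)$ solves $f(x)=\gamma h^{-1}(x)$. So alternative (2) of Theorem~\ref{thm:dich} holds for $\tilde f$ at only countably many points. Hence, for every Bernoulli measure $\nu$ and $\nu$-almost every $y$, the number $x=\tilde f(y)$ is normal, while $f(x)=\gamma(y)$ has bounded partial quotients. Taking $\Phi=\{\phi_1,\phi_2\}$ proves the first assertion.

As $\tilde f$ is bi-Lipschitz on $[0,1]$, the second assertion follows from the standard fact that Bernoulli measures can have dimension arbitrarily close to one. We recall the argument. Write $|w|$ for the length of $w([0,1])$. For any product $w$ of matrices $\phi_a$ we have $|w|/2\le|w'(\eta)|\le2|w|$ on $[0,1]$. Let $\Phi$ consist of all products of length $l$ with partial quotients at most $H$, and let $\pi(s)$ be proportional to $|s|$. Then $\sum_{s\in\Phi}|s|\ge(1-\frac2{H+1})^l$. So a product $w$ of $n$ digits satisfies
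\[
\nu(w(K))\le2^n\Bigl(1-\frac2{H+1}\Bigr)^{-nl}|w|,\qquad |w|\le2^{1-nl}.
\]
Given $\varepsilon>0$, for large $H$ and $l$ this yields $\nu(w(K))=O(|w|^{1-\varepsilon})$. Appending a digit changes $|w|$ by a bounded factor, so the same bound holds for arbitrary intervals. By the mass distribution principle, every set of positive $\nu$-measure has dimension at least $1-\varepsilon$.
\end{proof}

The hypothesis of the theorem holds for every non-constant analytic function that is not a rational M\"obius map, on any interval where its derivative does not vanish.

\begin{thm}\label{thm:class}
A non-constant $C^3$ function on an open interval preserves normality if and only if it is the restriction of a rational M\"obius map.
\end{thm}

\begin{proof}
One direction is Theorem~\ref{thm:van}. Suppose that $f$ preserves normality, and let $J_0$ be a component of the non-empty open set $\{f'\ne0\}$. Let $J\subset J_0$ be any open interval. By Theorem~\ref{thm:fail}, $f$ agrees with some rational M\"obius map $h$ on an uncountable subset of $J$. This subset has an accumulation point in $J$. There $f$ and $h$ have the same derivatives up to order three, by Rolle's theorem. Hence the Schwarzian derivative
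\[
\frac{f'''}{f'}-\frac32\Bigl(\frac{f''}{f'}\Bigr)^2
\]
vanishes at some point of $J$. It is continuous and $J$ was arbitrary, so it vanishes on all of $J_0$. Thus $f$ is a M\"obius map on $J_0$. It agrees with a rational one at more than two points, so it is rational.

Suppose that $J_0$ has an endpoint inside the domain of $f$. At that point the M\"obius map is finite and has derivative zero, which is impossible. So $J_0$ is the whole domain.
\end{proof}

\begin{cor}\label{cor:affine}
For real numbers $q\ne0$ and $r$, the map $x\mapsto qx+r$ preserves normality if and only if $q$ and $r$ are both rational.\qed
\end{cor}

\subsection{Two Derivatives}

We finish by showing that $C^3$ cannot be replaced by $C^2$. Put
\[
N(x)=\mat x{-x^2}1{-x},\qquad P(x,c)=I+cN(x).
\]
The map $P(x,c)$ sends $x+z$ to $x+z/(1+cz)$. It fixes $x$ and has derivative one there. So two M\"obius maps $g$ and $gP(x,c)$ can be joined at $x$ to form a $C^1$ function, as in Thurston's piecewise projective model of Thompson's groups. We call $x$ a \emph{break} of \emph{size} $c$. The idea is to split breaks into smaller ones indefinitely.

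\begin{lem}\label{lem:split}
Let $x,c\in\Q$, let $J$ be a neighbourhood of $x$, and let $\mathcal O\subset\R$ be open and dense. There are rational points $x_1<x<x_2<x_3$ in $J\cap\mathcal O$ and rationals $c_i$ with $|c_i|\le\frac45|c|$ such that
\[
P(x,c)=P(x_1,c_1)P(x_2,c_2)P(x_3,c_3).
\]
\end{lem}

\begin{proof}
Write $x_i=x+\delta t_i$ with $\delta>0$ small. Conjugation by $z\mapsto x+\delta z$ turns the equation into
\begin{equation}\label{eq:split}
P(0,\varepsilon)=P(t_1,\varepsilon_1)P(t_2,\varepsilon_2)P(t_3,\varepsilon_3),
\qquad\varepsilon=\delta c,\quad\varepsilon_i=\delta c_i .
\end{equation}
The matrices $N(-1),N(1),N(3)$ form a basis of $\mathfrak{sl}_2(\R)$, and
\[
N(0)=\tfrac38N(-1)+\tfrac34N(1)-\tfrac18N(3).
\]
By the implicit function theorem, \eqref{eq:split} has a solution with $|\varepsilon_i|\le\frac45|\varepsilon|$ whenever $\varepsilon$ is small and $(t_1,t_2,t_3)$ is close to $(-1,1,3)$. Choose $\delta$ and the $t_i$ rational and such that $x_i\in J\cap\mathcal O$.

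It remains to see that the $\varepsilon_i$ are rational. Let $e_i$ be the column vector $(t_i,1)$, and write $[\cdot,\cdot]$ for the determinant. Then $P(t_i,\varepsilon_i)v=v+\varepsilon_i[v,e_i]e_i$. Apply \eqref{eq:split} to $e_3$ and take the determinant with $e_1$:
\[
[P(0,\varepsilon)e_3,e_1]=[e_3,e_1]+\varepsilon_2[e_3,e_2][e_2,e_1].
\]
So $\varepsilon_2$ is rational. The vector $v=P(t_2,\varepsilon_2)e_3$ is close to $e_3$, so $[v,e_1]\ne0$. The equation $P(0,\varepsilon)e_3=v+\varepsilon_1[v,e_1]e_1$ now shows that $\varepsilon_1$ is rational. By \eqref{eq:split}, so is $\varepsilon_3$.
\end{proof}

\begin{thm}\label{thm:C2}
There is a $C^2$ function on $(-1,1)$ with positive derivative that preserves normality and is not a M\"obius map.
\end{thm}

\begin{proof}
For $k\ge1$ let $\mathcal O_k$ be the union of the open intervals $b_0+\phi_{b_1}\cdots\phi_{b_n}((0,1))$ for which $n\ge k$ and more than half of $b_1,\dots,b_n$ equal $1$. This set is open and dense. In a normal number the partial quotient $1$ has frequency $\log_2(4/3)<1/2$. So each normal number lies outside some $\mathcal O_k$.

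We construct step functions $G_k\colon(-1,1)\to\SL_2(\Q)$. Each has finitely many jumps, all at rational points. At a jump $x$ the value changes from some $g$ to $gP(x,c)$, with $|c|\le c_0(4/5)^k$. Each jump $x$ lies in the interior of a closed interval $J_x$, and these intervals are pairwise disjoint. Here $c_0$ is a small positive rational.

Let $G_0$ be $I$ to the left of $0$ and $P(0,c_0)$ from $0$ on, with $J_0=[-\frac12,\frac12]$. To obtain $G_{k+1}$, apply Lemma~\ref{lem:split} at each jump $x$ of $G_k$, using the interior of $J_x$ and the set $\mathcal O_{k+1}$. Give $G_{k+1}$ the value $gP(x_1,c_1)$ on $[x_1,x_2)$ and the value $gP(x_1,c_1)P(x_2,c_2)$ on $[x_2,x_3)$. Outside the intervals $[x_1,x_3)$ let it agree with $G_k$. Choose disjoint closed intervals around the new jumps inside $J_x\cap\mathcal O_{k+1}$.

We have $G_{k+1}=G_k\,(I+O(c_0(4/5)^k))$ uniformly. So for small $c_0$ all the values stay close to $I$, and they have no pole in $[-1,1]$. Moreover $G_k$ converges uniformly to a function $G_\infty$. The jumps of $G_k$ tend to zero uniformly, so $G_\infty$ is continuous.

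Let $f_k(z)$ be the value of the M\"obius map $G_k(z)$ at $z$. Then $f_k$ is $C^1$ and piecewise smooth. Away from the jumps, its first two derivatives at $z$ are those of the M\"obius map $G_k(z)$. Hence $f_k$, $f_k'$ and $f_k''$ converge uniformly to continuous functions. Therefore $f=\lim f_k$ is $C^2$, and $f'>0$. It is the identity near $-1$ and equals $P(0,c_0)$ near $1$, so it is not a M\"obius map.

Let $z$ be normal, and choose $k$ with $z\notin\mathcal O_k$. Then $z$ lies in none of the intervals $J_x$ of stage $k$, and all later changes take place inside those intervals. So $f(z)$ is the image of $z$ under the rational map $G_k(z)$. It is normal by Theorem~\ref{thm:van}.
\end{proof}

\section{Reexamining the Argument}

The hypotheses enter at different layers.
\begin{enumerate}
\item The state equations of Section~\ref{sec:alg} need only the first derivative. Productivity (Lemma~\ref{lem:cusp}) and the passage to digits (Section~\ref{sec:rep}) use only that the corrections tend to zero.
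\item The H\"older condition is used in Lemma~\ref{lem:trap}. It makes the ceiling $C_n$ grow linearly, so that the fluctuations of a martingale cannot keep reaching it.
\item The integrality of the digits identifies the traps as rational maps. This is where the dichotomy acquires its arithmetic content.
\item The second and third derivatives appear only in Theorem~\ref{thm:class}, where agreement with various rational maps on many small sets is turned into one global identity. Theorem~\ref{thm:C2} shows that this step really needs more than $C^2$.
\end{enumerate}

\section{Conclusions and Further Work}

Among non-constant $C^3$ functions, the rational M\"obius maps are the only ones that preserve continued fraction normality. This also settles the matter for the binary operations of exact arithmetic with one argument fixed. Adding $\theta$, or multiplying by $\theta\ne0$, preserves normality exactly when $\theta$ is rational.

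Several questions remain. We have not proved Theorem~\ref{thm:dich} or Theorem~\ref{thm:fail} for functions that are merely $C^1$. We have not treated inputs with dependent or unbounded digits. Our proof gives no rate of convergence for the digit frequencies, and it does not exhibit a particular normal $x$ for which $x^2$ has bounded partial quotients. An effective version of Theorem~\ref{thm:equi} would be the natural route to such an example, which could then be produced and verified as a stream in the style of~\cite{Niq}.

\begin{thebibliography}{99}

\bibitem{BQ} Y.~Benoist and J.-F.~Quint. Mesures stationnaires et ferm\'es invariants des espaces homog\`enes. \emph{Ann. of Math.} 174 (2011), 1111--1162.

\bibitem{BQ3} Y.~Benoist and J.-F.~Quint. Stationary measures and invariant subsets of homogeneous spaces (III). \emph{Ann. of Math.} 178 (2013), 1017--1059.

\bibitem{Bre} L.~Breiman. The strong law of large numbers for a class of Markov chains. \emph{Ann. Math. Statist.} 31 (1960), 801--803.

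\bibitem{DGW} Y.~Dayan, A.~Ganguly and B.~Weiss. Random walks on tori and normal numbers in self-similar sets. \emph{Amer. J. Math.} 146 (2024).

\bibitem{EP} A.~Edalat and P.~J.~Potts. A new representation for exact real numbers. \emph{Electron. Notes Theor. Comput. Sci.} 6 (1997).

\bibitem{EFS} M.~Einsiedler, L.~Fishman and U.~Shapira. Diophantine approximations on fractals. \emph{Geom. Funct. Anal.} 21 (2011), 14--35.

\bibitem{EM} A.~Eskin and G.~Margulis. Recurrence properties of random walks on finite volume homogeneous manifolds. In \emph{Random Walks and Geometry}, de Gruyter, 2004, 431--444.

\bibitem{Fur} H.~Furstenberg. Noncommuting random products. \emph{Trans. Amer. Math. Soc.} 108 (1963), 377--428.

\bibitem{Gos} R.~W.~Gosper. Continued fraction arithmetic. Item 101 in \emph{HAKMEM}, MIT AI Memo 239, 1972.

\bibitem{HW} G.~H.~Hardy and E.~M.~Wright. \emph{An Introduction to the Theory of Numbers}. Fifth edition, Oxford University Press, 1979.

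\bibitem{HS} M.~Hochman and P.~Shmerkin. Equidistribution from fractal measures. \emph{Invent. Math.} 202 (2015), 427--479.

\bibitem{Man} C.~Manai. On normality preserving operations. arXiv:2609.24665, 2026.

\bibitem{Niq} M.~Niqui. Coinductive formal reasoning in exact real arithmetic. \emph{Log. Methods Comput. Sci.} 4(3:6) (2008), 1--40.

\bibitem{Ran} G.~N.~Raney. On continued fractions and finite automata. \emph{Math. Ann.} 206 (1973), 265--283.

\bibitem{Rau} G.~Rauzy. Nombres normaux et processus d\'eterministes. \emph{Acta Arith.} 29 (1976), 211--225.

\bibitem{SW} D.~Simmons and B.~Weiss. Random walks on homogeneous spaces and Diophantine approximation on fractals. \emph{Invent. Math.} 216 (2019), 337--394.

\bibitem{Van} J.~Vandehey. Non-trivial matrix actions preserve normality for continued fractions. \emph{Compos. Math.} 153 (2017), 274--293.

\bibitem{Wall} D.~D.~Wall. \emph{Normal Numbers}. PhD thesis, University of California, Berkeley, 1949.

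\end{thebibliography}

\end{document}
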